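\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{A short proof that variable transformation gives geometric ergodicity
in the random-walk Metropolis algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson and Geyer [\textit{Ann. Statist.} \textbf{40} (2012) 3050--3076] showed
that two explicit radial changes of variable turn many densities with
exponential or polynomial tails into densities whose random-walk Metropolis
samplers are geometrically ergodic. We give a short proof of their result.
Both maps stretch space most in the radial direction. This yields one gradient
inequality, from which the curvature condition follows in one line, for both
maps at once. We also prove the Jarner--Hansen criterion on which the method
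rests, by integrating along parallel chords of a ball. From Markov chain theory
only the standard drift and small set theorems are needed. In the heavy-tailed
case the hypotheses are slightly weaker than the original ones.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60J05, 65C05;
secondary 60J22.

\noindent\textit{Key words and phrases.} Markov chain Monte Carlo, change of
variable, curvature condition, drift condition.

\section{Introduction}

Markov chain Monte Carlo estimates are usually reported with standard errors
that presuppose a central limit theorem. Geometric ergodicity is the usual way
to secure one. It gives a central limit theorem for every $L^{2+\varepsilon}$
functional of the chain [\citet{cg}], and for every $L^2$ functional when the
chain is reversible [\citet{rr}]. \citet{jg} showed how to obtain this property
by reparameterizing the target distribution, leaving the algorithm as it is.
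The purpose of this article is to prove their result simply.

\subsection{The random-walk Metropolis sampler}

All target densities $\pi$ in this article are positive and continuously
differentiable on $\R^k$. The proposal density $q$ is symmetric about zero and
satisfies
\begin{equation}\label{eq:q}
q(z)\ge q_0,\qquad |z|\le\delta,
\end{equation}
for some $q_0,\delta>0$, where $|\cdot|$ is the Euclidean norm. From the state
$x$, the random-walk Metropolis sampler [\citet{metropolis}, \citet{tierney}]
draws $z$ from $q$ and moves to $x+z$ with probability
$\min\{1,\pi(x+z)/\pi(x)\}$. Otherwise it stays at $x$. Its kernel $P$ leaves
$\pi$ invariant. The chain is \emph{geometrically ergodic} if there are a
finite function $D$ and a constant $t<1$ such that, in total variation norm,
\[
\|P^n(x,\cdot)-\pi\|\le D(x)\,t^n\qquad\text{for all $x$ and $n$.}
\]

\subsection{Tail conditions and geometric ergodicity}

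The known criteria [\citet{mt96}, \citet{rt}, \citet{jh}] concern the shape of
$\pi$ far from the origin. We express them through the radial slope and the
total slope of $-\log\pi$,
\[
\rho(x)=-\frac{x}{|x|}\cdot\nabla\log\pi(x),\qquad
g(x)=|\nabla\log\pi(x)|,
\]
which satisfy $\rho\le g$. Limits and bounds ``at infinity'' refer to
$|x|\to\infty$, uniformly in direction. The density is \emph{exponentially
light} if $\liminf\rho>0$ at infinity, and \emph{super-exponentially light} if
$\rho\to\infty$. It satisfies the \emph{curvature condition} if
\[
\limsup_{|x|\to\infty}\frac{x}{|x|}\cdot
\frac{\nabla\pi(x)}{|\nabla\pi(x)|}<0 .
\]
The inner product here is $-\rho/g$, so the condition says that for some
finite $L\ge1$,
\begin{equation}\label{eq:curv}
0<g(x)\le L\rho(x)\qquad\text{for all large $|x|$.}
\end{equation}

\begin{theorem}[\citet{jh}, Theorem 4.3]\label{thm:jh}
If $\pi$ is super-exponentially light and satisfies the curvature condition,
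then its random-walk Metropolis sampler is geometrically ergodic.
\end{theorem}

Many densities fail these hypotheses, and one without a moment generating
function has no geometrically ergodic random-walk Metropolis sampler at all
[\citet{jt}]. Given such a density $\pi_\beta$, \citet{jg} choose a
diffeomorphism $h$ for which
\begin{equation}\label{eq:change}
\pi_\gamma(x)=\pi_\beta\bigl(h(x)\bigr)\,|\det\nabla h(x)|
\end{equation}
satisfies the hypotheses of Theorem~\ref{thm:jh}. They run the sampler for
$\pi_\gamma$ and apply $h$ to its output. Their main result is that two
explicit choices of $h$ work. It consists of their Theorems 2--5 and
Corollaries 1 and 2, all of which are contained in
Theorems~\ref{thm:tails}--\ref{thm:main} below.

Most of their proof is devoted to the curvature condition. They expand the
squared length of the transformed gradient as a quadratic form, show that the
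Jacobian term is negligible beside it, and estimate the resulting quotient by
asymptotics particular to one of the maps (their Lemmas 3 and 5--7). The other
map requires a separate calculation. Our observation is that the length of
the gradient never has to be computed. Condition \eqref{eq:curv} asks only for
an upper bound on $g$, and for a convex radial map the operator norm of
$\nabla h$ is exactly the factor that multiplies $\rho$. Hence $g$ grows by no
more than $\rho$ does, up to a bounded error, and \eqref{eq:curv} is inherited.

The maps, the eigenvalues of their derivatives and the calculation of the
radial slope are all due to \citet{jg}. Their method has been carried over to
the bouncy particle sampler by \citet{dbd}, who also work with norm bounds on
derivatives of these maps, and to Langevin algorithms by \citet{hbe}. Radial
maps from a bounded ball are studied by \citet{bm}. These articles treat other
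samplers, and we know of no earlier simplification of the original proof.

So that no difficulty is left inside a citation, Appendix~\ref{app:jh} proves
Theorem~\ref{thm:jh} as well. We keep the drift function $\pi^{-1/2}$ of
\citet{rt} and the cone of accepted moves of \citet{jh}. The proof in the
latter article, refined by \citet{bj}, estimates the proposal probability of a
thin zone around a contour of $\pi$. We replace that step by a one-dimensional
substitution. A reader who takes Theorem~\ref{thm:jh} as known, as Johnson and
Geyer do, needs only Appendices~\ref{app:lemma} and~\ref{app:thms}.

\section{Variable transformation}

\subsection{Isotropic maps}

A \emph{profile} is a twice continuously differentiable convex function $f$ on
$[0,\infty)$ with $f(0)=f''(0)=0$ and $f'(0)>0$. It defines the isotropic map
\begin{equation}\label{eq:h}
h(x)=f(|x|)\frac{x}{|x|},\quad x\ne0,\qquad h(0)=0.
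\end{equation}
We write $\rho_\beta,g_\beta$ for the slopes of $\pi_\beta$ and
$\rho_\gamma,g_\gamma$ for those of the density \eqref{eq:change}.

\begin{lemma}\label{lem}
For any profile $f$, the map $h$ is a diffeomorphism of $\R^k$, and
$\pi_\gamma$ is positive and continuously differentiable. If $r=|x|>0$ and
$y=h(x)$, then
\begin{align}
\rho_\gamma(x)&=f'(r)\,\rho_\beta(y)-j(r),\label{eq:rho}\\
g_\gamma(x)&\le f'(r)\,g_\beta(y)+|j(r)|,\label{eq:g}
\end{align}
where
\[
j(r)=\frac{f''(r)}{f'(r)}+(k-1)\left(\frac{f'(r)}{f(r)}-\frac1r\right).
\]
\end{lemma}

The lemma is proved in Appendix~\ref{app:lemma}.

\subsection{Lightening the tails}

Fix any $R\ge0$, $p>2$ and $b>0$, and let $s_+=\max(s,0)$. The maps $h_1$ and
$h_2$ of \citet{jg} are given by \eqref{eq:h} with
\[
f_1(r)=r+(r-R)_+^p,\qquad
f_2(r)=\begin{cases}
b^3er^3/6+ber/2, & r\le1/b,\\
e^{br}-e/3, & r>1/b.
\end{cases}
\]
Both functions are profiles. For $f_1$ this is because $p>2$. For $f_2$, the
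two pieces are convex, and at $1/b$ both have value $2e/3$, first derivative
$be$ and second derivative $b^2e$.

As $r\to\infty$, the ratios $f''/f'$ and $f'/f$ both tend to $0$ for $f_1$,
and both tend to $b$ for $f_2$. Therefore
\begin{align}
f'&\to\infty, & j&\to0 &&\text{for } f=f_1,\label{eq:lim1}\\
f'/f&\to b, & j&\to kb &&\text{for } f=f_2.\label{eq:lim2}
\end{align}
Nothing else about the two profiles will be used. For heavy tails the
hypothesis is that, for some $\alpha>k$,
\begin{equation}\label{eq:heavy}
\rho_\beta(y)\ge\alpha/|y|\qquad\text{for all large $|y|$.}
\end{equation}

\begin{theorem}\label{thm:tails}
\leavevmode
\begin{enumerate}
\item[(a)] If $\pi_\beta$ is exponentially light and $h=h_1$, then
$\pi_\gamma$ is super-exponentially light.
\item[(b)] If \eqref{eq:heavy} holds and $h=h_2$, then $\pi_\gamma$ is
exponentially light.
\item[(c)] If \eqref{eq:heavy} holds and $h=h_2\circ h_1$, then $\pi_\gamma$
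is super-exponentially light.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:thms}. The three parts give Theorem 2,
Theorem 3 and Corollary 1 of \citet{jg}.

\subsection{Preserving curvature}

\begin{theorem}\label{thm:curv}
\leavevmode
\begin{enumerate}
\item[(a)] Let $h$ be $h_1$ or $h_2$. If $\pi_\beta$ satisfies the curvature
condition and $\pi_\gamma$ is exponentially light, then $\pi_\gamma$ satisfies
the curvature condition.
\item[(b)] If $|y|\,g_\beta(y)$ is bounded at infinity and $h=h_2$, then
$g_\gamma$ is bounded at infinity.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:thms}. Part (b) gives Theorem 5 of
\citet{jg}. We include it for completeness, although our route to the main
theorem does not pass through it.

\subsection{Geometric ergodicity}

\begin{theorem}[Main theorem]\label{thm:main}
Assume one of the following.
\begin{enumerate}
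\item[(I)] $h=h_1$, the density $\pi_\beta$ is exponentially light, and either
it satisfies the curvature condition or $g_\beta$ is bounded at infinity.
\item[(II)] $h=h_2\circ h_1$, the density $\pi_\beta$ satisfies
\eqref{eq:heavy}, and either it satisfies the curvature condition or
$|y|\,g_\beta(y)$ is bounded at infinity.
\end{enumerate}
Then $\pi_\gamma$ is super-exponentially light and satisfies the curvature
condition. For every symmetric $q$ satisfying \eqref{eq:q}, the random-walk
Metropolis chain $\gamma_n$ for $\pi_\gamma$ is geometrically ergodic, and
$\beta_n=h(\gamma_n)$ is a geometrically ergodic Markov chain with invariant
density $\pi_\beta$.
\end{theorem}

\begin{proof}
In each case the boundedness alternative makes $g_\beta/\rho_\beta$ positive
and bounded at infinity, so $\pi_\beta$ satisfies \eqref{eq:curv} under either
alternative. In case (I), apply Theorem~\ref{thm:tails}(a) and then
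Theorem~\ref{thm:curv}(a). In case (II), Theorems~\ref{thm:tails}(b)
and~\ref{thm:curv}(a) show that the density induced by $h_2$ falls under case
(I), and transforming it by $h_1$ produces $\pi_\gamma$.

Theorem~\ref{thm:jh} now applies to $\gamma_n$. Since $h$ is a homeomorphism
carrying $\pi_\gamma$ to $\pi_\beta$, the process $\beta_n$ is Markov with
invariant density $\pi_\beta$. The total variation distance from its law to
$\pi_\beta$ equals that from the law of $\gamma_n$ to $\pi_\gamma$.
\end{proof}

Case (I) contains Theorem 4 of \citet{jg}. Case (II) contains their
Corollary 2, which assumes the boundedness alternative.

\section{Examples}

The first two examples are from \citet{jg}. The third uses the weaker
hypothesis in case (II).

\subsection{Logistic regression and log-linear models}

With a conjugate prior, a proper posterior in these models is exponentially
light, and $g_\beta$ is bounded because the natural statistic is bounded
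[\citet{jg}, Section 3.1]. Case (I) applies.

\subsection{Multivariate $t$ distributions}

Let $\pi_\beta(y)\propto\{\nu+(y-\mu)^TS(y-\mu)\}^{-(\nu+k)/2}$, with $\nu>0$
and $S$ positive definite. Then
\[
-\nabla\log\pi_\beta(y)=\frac{(\nu+k)S(y-\mu)}{\nu+(y-\mu)^TS(y-\mu)} .
\]
Thus $|y|\,\rho_\beta(y)\to\nu+k>k$ and $|y|\,g_\beta(y)$ is bounded, so case
(II) applies.

\subsection{Stretched exponential tails}

Let $\pi_\beta(y)\propto\exp\{-(1+y^TSy)^{\theta/2}\}$, with $0<\theta<1$ and
$S$ positive definite. Here $\rho_\beta\to0$ and
$|y|\,g_\beta(y)\ge|y|\,\rho_\beta(y)\to\infty$, so neither of the original
sets of hypotheses holds. But \eqref{eq:heavy} holds, and
$g_\beta/\rho_\beta=|y|\,|Sy|/(y^TSy)$ is at most the condition number of $S$.
Case (II) applies. For the bouncy particle sampler, tails of this kind are
treated by \citet{dbd}, Theorem 3.3.

\section{Discussion}

The proof separates the two requirements of Theorem~\ref{thm:jh}. The growth
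of the profile determines how much lighter the tails become. Its convexity is
what preserves curvature: the proof of Theorem~\ref{thm:curv}(a) works for any
profile whose function $j$ is bounded at infinity. This is why the polynomial
and exponential maps need no separate treatment. Someone who designs a new
profile has only to check that $j$ is bounded and that the right-hand side of
\eqref{eq:rho} tends to infinity.

The argument transfers the curvature condition from $\pi_\beta$ to
$\pi_\gamma$, and it says nothing about targets that lack the condition. In
particular, it does not cover the Poisson regression counterexample in the
correction of \citet{jgc}. Like the original, it is qualitative and does not
identify the values of $R$, $p$ and $b$ that mix fastest.

\appendix

\section{Proof of Lemma \ref{lem}}\label{app:lemma}

Put $\phi(r)=\int_0^1f'(tr)\,dt$, so that $f(r)=r\phi(r)$ and
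$h(x)=\phi(|x|)x$. The function $\phi$ is continuously differentiable with
$\phi'(0)=f''(0)/2=0$. Since $f'$ is positive and nondecreasing,
\begin{equation}\label{eq:convex}
0<\phi(r)\le f'(r).
\end{equation}
If $\psi$ is continuously differentiable on $[0,\infty)$ and $\psi'(0)=0$,
then $\psi(|x|)$ is continuously differentiable on $\R^k$, with gradient zero
at the origin. Hence $h$ is continuously differentiable, and with $u=x/r$ (any
unit vector if $x=0$),
\[
\nabla h(x)=\phi(r)I+r\phi'(r)\,uu^T .
\]
This symmetric matrix has eigenvalue $\phi+r\phi'=f'$ in the direction $u$ and
eigenvalue $\phi$ on the orthogonal complement. Its determinant is therefore
$J=f'\phi^{k-1}>0$, and by \eqref{eq:convex} its operator norm is $f'$.

Because $f'\ge f'(0)>0$, the function $f$ is a bijection of $[0,\infty)$. So
$h$ is a bijection, and a diffeomorphism by the inverse function theorem.
Because $J$ is continuously differentiable with $J'(0)=0$, the positive
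function $\pi_\gamma(x)=\pi_\beta(h(x))J(|x|)$ is continuously differentiable.
For $r>0$ we have $(\log J)'=j$, and the chain rule gives
\[
-\nabla\log\pi_\gamma(x)=\nabla h(x)\,\{-\nabla\log\pi_\beta(y)\}-j(r)\,u .
\]
Taking the inner product with $u=y/|y|$ gives \eqref{eq:rho}. Taking norms
gives \eqref{eq:g}. \qed

\section{Proofs of Theorems \ref{thm:tails} and \ref{thm:curv}}
\label{app:thms}

Throughout, $r=|x|$ is large, and hence so is $|y|=f(r)$.

\begin{proof}[Proof of Theorem \ref{thm:tails}]
(a) For some $\varepsilon>0$ we have $\rho_\beta(y)\ge\varepsilon$, so
\eqref{eq:rho} and \eqref{eq:lim1} give
\[
\rho_\gamma(x)\ge\varepsilon f'(r)-j(r)\to\infty .
\]
(b) By \eqref{eq:rho}, \eqref{eq:heavy} and \eqref{eq:lim2},
\[
\rho_\gamma(x)\ge\alpha f'(r)/f(r)-j(r)\to b(\alpha-k)>0 .
\]
(c) Jacobian determinants multiply, so transforming a density by
$h_2\circ h_1$ is the same as transforming it first by $h_2$ and then by
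$h_1$. Apply (b) and then (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
(a) Use \eqref{eq:g}, then \eqref{eq:curv} for $\pi_\beta$, then
\eqref{eq:rho}:
\[
g_\gamma(x)\le Lf'(r)\rho_\beta(y)+|j(r)|\le L\rho_\gamma(x)+(L+1)|j(r)| .
\]
At infinity $j$ is bounded and $\rho_\gamma$ is bounded below by a positive
constant. So $g_\gamma/\rho_\gamma$ is positive and bounded there, which is
\eqref{eq:curv} for $\pi_\gamma$.

(b) If $g_\beta(y)\le A/|y|$, then \eqref{eq:g} and \eqref{eq:lim2} give
$g_\gamma(x)\le Af'(r)/f(r)+|j(r)|\to b(A+k)$.
\end{proof}

\section{Proof of Theorem \ref{thm:jh}}\label{app:jh}

A set $C$ is \emph{small} if $P^m(x,\cdot)\ge\mu(\cdot)$ for all $x\in C$, for
some $m\ge1$ and some nonzero measure $\mu$. We use two standard facts, neither
of which involves the tails of $\pi$.

First, if $\pi$ is positive and continuous and \eqref{eq:q} holds, then the
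sampler is Lebesgue-irreducible and aperiodic, and nonempty compact sets are
small [\citet{rt}, Theorem 2.2]. Second, an irreducible aperiodic chain is
geometrically ergodic if
\begin{equation}\label{eq:drift}
PW\le\lambda W+d\,1_C
\end{equation}
for a finite function $W\ge1$, a small set $C$, and constants $\lambda<1$ and
$d<\infty$ [\citet{meyn}, Theorem 15.0.1].

Let $U=-\log\pi$. Outside some ball $\pi$ decreases along rays, so $\pi$ is
bounded, and we may take $W\ge1$ to be a constant multiple of $e^{U/2}$. Fix
$x$, and write $\Delta(z)=U(x+z)-U(x)$. Let
$a(x)=\int\min(1,e^{-\Delta})\,q\,dz$ be the probability of accepting a move.
Since $\min(1,e^{-\Delta})\,e^{\Delta/2}=e^{-|\Delta|/2}$,
\begin{equation}\label{eq:ratio}
\frac{PW(x)}{W(x)}=1-a(x)+\int e^{-|\Delta(z)|/2}q(z)\,dz\le2 .
\end{equation}
We show that for large $|x|$ the term $a(x)$ is bounded away from zero and the
integral is small.

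Put $c=1/(2L)$, with $L$ from \eqref{eq:curv}, and $u=x/|x|$. Let $B_K$ be the
closed ball of radius $K$ about zero, and fix $K\ge\delta$ and $M>0$. Once
$|x|$ is large enough, every $w\in x+B_K$ satisfies $g(w)\le L\rho(w)$,
$\rho(w)\ge2M$ and $\bigl|w/|w|-u\bigr|\le c/2$. Consequently
\begin{equation}\label{eq:cone}
v\cdot\nabla U(w)\ge\rho(w)-c\,g(w)\ge M
\qquad\text{for $w\in x+B_K$ and $|v-u|\le c/2$.}
\end{equation}

The increments $z=-\delta v/2$ with $|v-u|\le c/2$ fill a ball of radius
$c\delta/4$ inside $B_\delta$. By \eqref{eq:cone} they have $\Delta(z)\le0$, so
they are always accepted. Hence
\[
a(x)\ge\eta:=q_0\operatorname{vol}(B_{c\delta/4})>0,
\]
and $\eta$ does not depend on $K$ or $M$.

Along any chord of $B_K$ parallel to $u$, the derivative of $\Delta$ is at
least $M$, by \eqref{eq:cone} with $v=u$. The substitution $s=\Delta$ bounds
the integral of $e^{-|\Delta|/2}$ along that chord by
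$M^{-1}\int_{\R}e^{-|s|/2}\,ds=4/M$. By Fubini's theorem, the integral over
$B_K$ is at most $4(2K)^{k-1}/M$. Since $q\le K1_{B_K}+(q-K1_{B_K})_+$,
\[
\int e^{-|\Delta|/2}q\,dz\le\frac{2(2K)^k}{M}+\int(q-K1_{B_K})_+\,dz .
\]
The last term tends to zero as $K\to\infty$, by dominated convergence. Choose
$K$ to make it at most $\eta/4$, and then choose $M$ to make the other term at
most $\eta/4$.

Now \eqref{eq:ratio} gives $PW\le(1-\eta/2)W$ outside some closed ball $C$, and
$PW\le2\max_CW$ on $C$. This is \eqref{eq:drift}. \qed

\begin{thebibliography}{99}

\bibitem[Bhattacharya and Jones(2023)]{bj}
Bhattacharya, R. and Jones, G. L. (2023). Explicit constraints on the geometric
rate of convergence of random walk Metropolis--Hastings. arXiv:2307.11644.

\bibitem[Bre\v{s}ar and Mijatovi\'c(2026)]{bm}
Bre\v{s}ar, M. and Mijatovi\'c, A. (2026). Diffeomorphic Markov chain Monte
Carlo: Fast mixing for heavy-tailed distributions. arXiv:2608.04284.

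\bibitem[Chan and Geyer(1994)]{cg}
Chan, K. S. and Geyer, C. J. (1994). Comment on ``Markov chains for exploring
posterior distributions.'' \textit{Ann. Statist.} \textbf{22} 1747--1758.

\bibitem[Deligiannidis, Bouchard-C\^ot\'e and Doucet(2019)]{dbd}
Deligiannidis, G., Bouchard-C\^ot\'e, A. and Doucet, A. (2019). Exponential
ergodicity of the bouncy particle sampler. \textit{Ann. Statist.} \textbf{47}
1268--1287. Theorem numbering follows arXiv:1705.04579.

\bibitem[He, Balasubramanian and Erdogdu(2022)]{hbe}
He, Y., Balasubramanian, K. and Erdogdu, M. A. (2022). Heavy-tailed sampling
via transformed unadjusted Langevin algorithm. arXiv:2201.08349.

\bibitem[Jarner and Hansen(2000)]{jh}
Jarner, S. F. and Hansen, E. (2000). Geometric ergodicity of Metropolis
algorithms. \textit{Stochastic Process. Appl.} \textbf{85} 341--361.

\bibitem[Jarner and Tweedie(2003)]{jt}
Jarner, S. F. and Tweedie, R. L. (2003). Necessary conditions for geometric and
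polynomial ergodicity of random-walk-type Markov chains. \textit{Bernoulli}
\textbf{9} 559--578.

\bibitem[Johnson and Geyer(2012)]{jg}
Johnson, L. T. and Geyer, C. J. (2012). Variable transformation to obtain
geometric ergodicity in the random-walk Metropolis algorithm. \textit{Ann.
Statist.} \textbf{40} 3050--3076.

\bibitem[Johnson and Geyer(2013)]{jgc}
Johnson, L. T. and Geyer, C. J. (2013). Correction: Variable transformation to
obtain geometric ergodicity in the random-walk Metropolis algorithm.
\textit{Ann. Statist.} \textbf{41} 2698.

\bibitem[Mengersen and Tweedie(1996)]{mt96}
Mengersen, K. L. and Tweedie, R. L. (1996). Rates of convergence of the
Hastings and Metropolis algorithms. \textit{Ann. Statist.} \textbf{24}
101--121.

\bibitem[Metropolis et al.(1953)]{metropolis}
Metropolis, N., Rosenbluth, A. W., Rosenbluth, M. N., Teller, A. H. and Teller,
E. (1953). Equation of state calculations by fast computing machines.
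\textit{J. Chem. Phys.} \textbf{21} 1087--1092.

\bibitem[Meyn and Tweedie(2009)]{meyn}
Meyn, S. and Tweedie, R. L. (2009). \textit{Markov Chains and Stochastic
Stability}, 2nd ed. Cambridge Univ. Press, Cambridge.

\bibitem[Roberts and Rosenthal(1997)]{rr}
Roberts, G. O. and Rosenthal, J. S. (1997). Geometric ergodicity and hybrid
Markov chains. \textit{Electron. Commun. Probab.} \textbf{2} 13--25.

\bibitem[Roberts and Tweedie(1996)]{rt}
Roberts, G. O. and Tweedie, R. L. (1996). Geometric convergence and central
limit theorems for multidimensional Hastings and Metropolis algorithms.
\textit{Biometrika} \textbf{83} 95--110.

\bibitem[Tierney(1994)]{tierney}
Tierney, L. (1994). Markov chains for exploring posterior distributions.
\textit{Ann. Statist.} \textbf{22} 1701--1762.

\end{thebibliography}

\end{document}
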